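# Finite groups of Cremona transformations without rational quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite group of birational transformations of $\mathbb P^n(\mathbb C)$ has an abelian subgroup whose index is bounded in terms of $n$. The geometric form of this Jordan property predicts that such a subgroup also behaves like a subgroup of a torus. We show that this fails in every dimension $n\geq3$, even if one only asks that the quotient be stably rational. For each $k$ we write down a transformation of $\mathbb P^3(\mathbb C)$ of order $2^k$ such that no non-trivial power has a stably rational quotient. More generally, every finite subgroup of the plane Cremona group lifts to a group with this property, in a dimension which depends only on the primes dividing its order.

## Introduction

The study of finite groups of birational transformations of the plane goes back to Bertini, Kantor and Wiman, who set out to list them. In higher dimension a list is out of reach, and one asks instead what a large finite group looks like.

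We denote by $\mathrm{Bir}(\mathbb P^n)$ the ***Cremona group*** of complex projective space. If $H$ is a finite subgroup, its ***quotient*** $\mathbb P^n/H$ is any variety with function field $\mathbb C(\mathbb P^n)^H$. A variety is ***stably rational*** if its product with some projective space is rational.

The basic result is due to Serre for $n=2$. In general it is due to Prokhorov and Shramov, together with Birkar's boundedness theorem.

**Theorem 1** ([Se, PS, Bi]). *For each $n$ there is a constant $c(n)$ such that every finite subgroup of $\mathrm{Bir}(\mathbb P^n)$ contains an abelian subgroup of index at most $c(n)$.*

**Examples.**

***i.*** A finite subgroup of $\mathrm{PGL}_{n+1}(\mathbb C)$ may have a quotient which is not stably rational [Sa]. This defect disappears in bounded index: Jordan's theorem provides a diagonalizable subgroup, and its quotient is a toric variety.

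***ii.*** For $n\leq 2$ all quotients are rational, by the theorems of Lüroth and Castelnuovo.

Theorem 1 describes the abstract group, whereas Jordan's theorem also describes the action. Moraga has studied the principle that large finite groups of symmetries come from tori (see [Mo1] for surfaces of Fano type). He has conjectured a *geometric Jordan property for the Cremona group*, recorded as open in dimension three and higher in [Mo2, Conjecture 8.5].

The principle can be given several strengths, so we fix our own wording. One asks for a constant $c(n)$ such that every finite subgroup of $\mathrm{Bir}(\mathbb P^n)$ contains a subgroup $H$ of index at most $c(n)$ satisfying, respectively:

- **(J1)** $H$ is conjugate to a group of diagonal automorphisms;
- **(J2)** $H$ lies in an algebraic torus acting birationally on $\mathbb P^n$;
- **(J3)** $\mathbb P^n/H$ is stably rational.

Each condition implies the next (Proposition 5.1).

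The first two can be attacked with known plane examples. Blanc constructed roots of arbitrary order of de Jonquières involutions fixing a curve of positive genus [Bl], and such involutions are not stably linearizable [BP]. These examples say nothing about (J3), since their quotients are rational and remain so after multiplication by a projective space. Thus (J3), the weakest of the three, holds in dimension two and first becomes a question in dimension three.

We answer it in the negative.

**Theorem A.** *Let $k\geq1$, let $m=2^{k-1}$ and let $\zeta$ be a primitive $2^k$-th root of unity. Put*
$$t=\frac{x^2(1+x^{2m}y^2)}{y^2+x^{2m}},\qquad A=t^2+71t+120,\qquad B=14t+154 .$$
*The transformation*
$$f_k\colon (x,y,z)\longmapsto\Big(\zeta x,\; y,\; \zeta\,\frac{Az+Bt}{Bz+A}\Big)$$
*has order $2^k$ in $\mathrm{Bir}(\mathbb P^3)$. For every non-trivial subgroup $H$ of $\langle f_k\rangle$, the quotient $\mathbb P^3/H$ is not stably rational.*

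**Corollary B.** *For every $n\geq3$, the geometric Jordan property is false in the form* (J3), *and hence in every form which implies it.*

The obstruction is the unramified Brauer group $\mathrm{Br}_{nr}$. The phenomenon is tied neither to cyclic groups nor to the prime $2$.

**Theorem C.** *Let $G$ be a finite subgroup of $\mathrm{Bir}(\mathbb P^2)$ and let $N\geq 1$. Put*
$$n=2+\sum_{\ell}(\ell-1),$$
*where $\ell$ runs over the primes dividing $|G|$. The action of $G$ on $\mathbb C(x,y)$ extends to $\mathbb C(\mathbb P^n)=\mathbb C(x,y,z_1,\dots,z_{n-2})$ in such a way that, for every subgroup $H$ of $G$ and every prime $\ell$ dividing $|H|$,*
$$(\mathbb Z/\ell\mathbb Z)^N\subset \mathrm{Br}_{nr}\big(\mathbb C(\mathbb P^n)^H\big).$$

For instance, $(\mathbb Z/2^k\mathbb Z)^2$ acts birationally on $\mathbb P^3$, and $(\mathbb Z/\ell^k\mathbb Z)^2$ on $\mathbb P^{\ell+1}$, so that no non-trivial subgroup has a stably rational quotient.

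The use of the Brauer group is due to Artin and Mumford [AM]. We follow the valuative form which Colliot-Thélène and Ojanguren gave to their argument [CO]. Individual non-rational quotients are well known. Besides [Sa], Trepalin obtains them from conic bundles over non-closed fields [Tr], and Kresch and Tschinkel give a method for computing the unramified Brauer group of a quotient [KT]. Here we need a class which survives on the quotients by *all* non-trivial subgroups, while the order of the group grows and the dimension stays fixed.

After recalling notation in §1, we give a criterion of non-rationality in §2. Theorem A is proved by direct computation in §3, and Theorem C in §4. Corollary B and a consequence for algebraic subgroups are in §5.

## 1. Some definitions and notation

All fields contain $\mathbb C$. A ***valuation*** of a field $K$ is a discrete valuation $v$ with value group $\mathbb Z$, trivial on $\mathbb C$. Its residue field is denoted by $\kappa(v)$. For the facts below see [GS] and [CO].

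Let $\ell$ be a prime, and fix a primitive $\ell$-th root of unity. For $a,b\in K^*$, the ***symbol*** $(a,b)\in\mathrm{Br}(K)[\ell]$ is the class of the associated cyclic algebra of degree $\ell$. It is bilinear and satisfies $(a,1-a)=0$.

To each valuation $v$ is attached a ***residue*** homomorphism
$$\partial_v\colon \mathrm{Br}(K)[\ell]\to\kappa(v)^*/\kappa(v)^{*\ell},\qquad \partial_v(a,b)=\overline{a^{v(b)}\,b^{-v(a)}} .$$
No sign appears, because constants are $\ell$-th powers. If $w$ is a valuation of an extension of $K$ whose restriction to $K$ is $e\,v$, then $\partial_w\beta$ is the image of $(\partial_v\beta)^e$. We shall often use the following consequence of the formula.

**Remark 1.1.** The residue $\partial_v(a,b)$ is trivial when $a$ and $b$ are both units. It is also trivial when one of them is a unit whose image in $\kappa(v)$ belongs to $\mathbb C^*$.

A class is ***unramified*** if all its residues are trivial. The unramified classes form $\mathrm{Br}_{nr}(K)[\ell]$. This group is unchanged by a purely transcendental extension, so it vanishes for the function field of a stably rational variety.

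A symbol $\alpha=(a,b)$ has a Severi–Brauer variety $Y$ of dimension $\ell-1$ over $K$. For $\ell=2$ this is the conic $U^2-aV^2=b$. Let $M$ be an extension of $K$.

- **(Châtelet)** If $\alpha$ vanishes in $\mathrm{Br}(M)$, then $Y_M\simeq\mathbb P^{\ell-1}_M$.
- **(Amitsur [Am])** The kernel of $\mathrm{Br}(M)\to\mathrm{Br}(M(Y))$ is generated by $\alpha$.

By iteration, the kernel for a product of Severi–Brauer varieties is generated by the classes of the factors.

Finally, let $L/K$ be a Galois extension with group $G$, and let $Y$ be a geometrically integral $K$-variety. Then $G$ acts on $L(Y)=L\otimes_KK(Y)$ through the first factor. For every subgroup $H$ we have
$$L(Y)^H=L^H(Y).\tag{1.1}$$

## 2. A criterion of non-rationality

**Definition.** Symbols $\beta_1,\dots,\beta_r\in\mathrm{Br}(K)[\ell]$ are ***separated*** if, for every valuation $v$ of $K$, at most one of the residues $\partial_v\beta_i$ is non-trivial.

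The following lemma is the mechanism of [CO].

**Lemma 2.1.** *Let $\beta_1,\dots,\beta_r$ be separated, and let $E$ be an extension of $K$ over which $\alpha=\sum\beta_i$ vanishes. Then the image of each $\beta_i$ in $\mathrm{Br}(E)$ is unramified.*

*Proof.* Let $w$ be a valuation of $E$. If $w$ is trivial on $K$, then $\beta_i$ is a symbol of two units and its residue is trivial.

Otherwise $w$ restricts to a multiple of a valuation $v$ of $K$. If $\partial_v\beta_i$ is trivial, so is $\partial_w\beta_i$. If not, then $\partial_v\beta_i=\partial_v\alpha$, and hence $\partial_w\beta_i=\partial_w\alpha$. This last residue is trivial because $\alpha$ vanishes over $E$. ∎

We apply the lemma to $E=L^H(Y)$, where $Y$ splits $\alpha$. The class $\alpha$ will be chosen to vanish over $L$, which makes $L(Y)$ purely transcendental over $L$. The $\beta_i$ must nevertheless keep a non-trivial residue over $L^H$ for every $H\neq1$.

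## 3. An explicit family of transformations

In this section $\ell=2$, and we keep the notation of Theorem A. Put $u=x^2$ and
$$K=\mathbb C(u^m,y)\ \subset\ M=\mathbb C(u,y)\ \subset\ L=\mathbb C(x,y)\ \subset\ F=\mathbb C(x,y,z).$$
The following functions belong to $K$:
$$a=\frac tu=\frac{1+u^my^2}{y^2+u^m},\qquad T=t^m,$$
$$b_1=(2^{2m}-T)(3^{2m}-T),\qquad b_2=(4^{2m}-T)(5^{2m}-T).$$
Let $Y$ be the conic $U^2-aV^2=b_1b_2$ over $K$.

### 3.1. The fields of invariants

The coefficients $A$ and $B$ come from the polynomial
$$P(r)=(r+2)(r+3)(r+4)(r+5).$$
Indeed $P(r)=A+Br$ when $r^2=t$. In particular $A^2-tB^2=P(r)P(-r)\neq0$, so $f_k$ is birational. Let $\sigma$ be the automorphism $\varphi\mapsto\varphi\circ f_k$ of $F$.

**Proposition 3.1.** *There is an $L$-isomorphism $F\simeq L(Y)$ under which $\sigma$ fixes $y,U,V$ and sends $x$ to $\zeta x$. In particular $f_k$ has order $2m$, and $F^H=L^H(Y)$ for every subgroup $H$ of $\langle f_k\rangle$.*

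*Proof.* The function $a$ is not a square in $F$, since it has a simple pole along $y=\mathrm{i}x^m$. Extend $\sigma$ to $F(\sqrt a)$ by fixing $\sqrt a$. This extension commutes with the conjugation $\sqrt a\mapsto-\sqrt a$.

Put $r=x\sqrt a$, so that $r^2=t$ and $\sigma(r)=\zeta r$. Consider
$$\xi=\frac{z+r}{z-r},\qquad R=\prod_{j=0}^{m-1}P(\zeta^jr).$$
We have $(A\pm Br)(z\pm r)=(Az+Bt)\pm(Bz+A)r$ and $\zeta^m=-1$. Therefore
$$\sigma(\xi)=\frac{P(r)}{P(-r)}\,\xi,\qquad \sigma(R)=\frac{P(-r)}{P(r)}\,R .$$
So $\xi R$ is invariant. Write $\xi R=U+V\sqrt a$ with $U,V\in F$. Then $U$ and $V$ are invariant.

The norm of $\xi$ is $1$, so
$$U^2-aV^2=\prod_{j=0}^{2m-1}P(\zeta^jr)=\prod_{\rho=2}^5(\rho^{2m}-r^{2m})=b_1b_2 .$$
Finally, $z=r(\xi+1)/(\xi-1)$ lies in $L(U,V,\sqrt a)$. Hence $F(\sqrt a)$ has degree at most $2$ over $L(U,V)$, which forces $F=L(U,V)$. Thus $(U,V)$ is a generic point of $Y_L$. The last assertion is (1.1). ∎

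### 3.2. Computation of the residues

Put $\beta_i=(a,b_i)$. The class of $Y$ is $\alpha=\beta_1+\beta_2$. The definition of $t$ can be rewritten as
$$y^2=\frac{u-tu^m}{t-u^{m+1}}.\tag{3.1}$$

**Lemma 3.2.** *The symbols $\beta_1,\beta_2\in\mathrm{Br}(K)$ are separated.*

*Proof.* Let $v$ be a valuation of $K$. There are two possibilities.

*Suppose that $v$ is not trivial on $\mathbb C(T)$.* Its restriction is centred at a point $T_0$ of $\mathbb P^1(\mathbb C)$. Up to a square, $b_1$ equals $(2^{2m}-T)/(3^{2m}-T)$. By Remark 1.1, $\partial_v\beta_1$ is trivial unless $T_0\in\{2^{2m},3^{2m}\}$. Likewise $\partial_v\beta_2$ is trivial unless $T_0\in\{4^{2m},5^{2m}\}$. These two sets are disjoint.

*Suppose that $v$ is trivial on $\mathbb C(T)$.* The $b_i$ are units, so it suffices to show that $v(a)$ is even. We have $M=K(t)$, and $t^m=T$ is a unit. Hence $v$ extends without ramification to a valuation $w$ of $M$, which is trivial on $\mathbb C(t)$. In particular $v(a)=-w(u)$. Equation (3.1) gives
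$$2w(y)=w(u)\ \text{ if } w(u)>0,\qquad 2w(y)=-w(u)\ \text{ if } w(u)<0.$$
In all cases $w(u)$ is even. ∎

**Lemma 3.3.** *Neither $\beta_1$ nor $\beta_2$ vanishes in $\mathrm{Br}(M)$.*

*Proof.* Put $t_0=4$ if $i=1$, and $t_0=16$ if $i=2$. The field $M$ is the quadratic extension of $\mathbb C(t,u)$ defined by (3.1). The right-hand side of (3.1) is a unit along $t=t_0$. So the order of vanishing along $t=t_0$ extends without ramification to a valuation $w$ of $M$, and
$$\kappa(w)=\mathbb C(u)\big(\sqrt{uQ}\big),\qquad Q=\frac{1-t_0u^{m-1}}{t_0-u^{m+1}} .$$
We have $w(b_i)=1$ and $w(a)=0$. Therefore $\partial_w\beta_i$ is the class of $t_0/u$.

If this class were trivial, either $u$ or $Q$ would be a square in $\mathbb C(u)$. The first is not. The denominator of $Q$ has $m+1$ simple roots, while its numerator is non-zero of degree $m-1$. So $Q$ has a simple pole and is not a square either. ∎

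### 3.3. Proof of Theorem A

Let $H$ be a non-trivial subgroup of $\langle f_k\rangle$. By Proposition 3.1 and Lemmas 2.1 and 3.2, the image of $\beta_1$ in $\mathrm{Br}(F^H)$ is unramified.

The group $H$ contains the involution $f_k^m$, so $F^H\subset M(Y)$. If $\beta_1$ vanished over $F^H$, Amitsur's theorem would give $\beta_1=0$ or $\beta_1=\alpha$ in $\mathrm{Br}(M)$. The second equality means $\beta_2=0$. Both are excluded by Lemma 3.3. Hence $\mathrm{Br}_{nr}(F^H)\neq0$, and $\mathbb P^3/H$ is not stably rational. ∎

**Remark 3.4.** The transformation $f_k$ preserves the subfields $\mathbb C(x,y)$ and $\mathbb C(t,z)$. On the first it is linear. On the second it is a root of a de Jonquières involution, of the kind considered in [Bl]. Our action is thus the fibre product, over the $t$-line, of two plane actions all of whose quotients are rational.

## 4. Lifting an arbitrary finite subgroup of the plane Cremona group

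Let $G$ be a finite group acting faithfully on $L=\mathbb C(x,y)$, and put $K=L^G$. Choose a normal projective surface $W$ with function field $K$. Let $\pi\colon S\to W$ be its normalization in $L$, so that $G$ acts regularly on $S$.

Let $\Gamma\subset W$ be a general hyperplane section. By Bertini's theorem [Jo], the curve $\widetilde\Gamma=\pi^{-1}(\Gamma)$ is irreducible, and $\pi$ is unramified at its generic point. We fix a function $a\in K^*$ vanishing to order one along $\Gamma$. We denote by $D$ the support of its divisor on $W$.

### 4.1. A symbol attached to a subgroup of prime order

**Proposition 4.1.** *Let $I\subset G$ be a subgroup of prime order $\ell$, and let $\Sigma\subset W$ be a finite set of closed points. There are a function $b\in K^*$ and a closed curve $\Delta\subset W$, possibly reducible, with the following properties:*

1. *$\Delta\cap\Sigma=\emptyset$;*
2. *$b$ is regular and invertible on $W\setminus\Delta$, and equals $1$ on $D\setminus\Delta$;*
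3. *the symbol $(a,b)\in\mathrm{Br}(K)[\ell]$ vanishes in $\mathrm{Br}(L)$;*
4. *there is a valuation $w$ of $L^I$, whose centre on $W$ is a component of $\Delta$, such that $\partial_w(a,b)$ is non-trivial.*

We first construct an auxiliary function. Let $\chi\colon I\to\mathbb C^*$ be a faithful character.

**Lemma 4.2.** *There is $\eta\in L^*$ with $g(\eta)=\chi(g)\eta$ for all $g\in I$, such that $\tau=a\eta^\ell$ has the following properties:*

- *its stabilizer in $G$ is exactly $I$;*
- *it vanishes to order one along $\widetilde\Gamma$;*
- *it is regular at the points of $\pi^{-1}(\Sigma)$, and vanishes along every curve of $\pi^{-1}(D)$.*

*Proof.* Kummer theory gives a non-zero eigenvector $\eta_0$ for $\chi$. Let $\theta$ be a primitive element of $L^I/K$. After multiplying each by a power of $a$, we may assume that both are units along $\widetilde\Gamma$.

For $g\notin I$ we have $g(\theta)\neq\theta$. The two polynomials
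$$g(\eta_0)^\ell\,(X+g(\theta))^\ell\qquad\text{and}\qquad \eta_0^\ell\,(X+\theta)^\ell$$
of $L[X]$ are therefore distinct. So for all but finitely many $c\in\mathbb C$, the eigenvector $\eta_1=\eta_0(c+\theta)$ is a unit along $\widetilde\Gamma$, and $\eta_1^\ell$ has stabilizer $I$.

Choose an affine open set $W_0\subset W$ containing $\Sigma$ and meeting every component of $D$. Choose $h\in\mathcal O(W_0)$ which does not vanish identically on $\Gamma$, but vanishes on every other curve of $W_0$ contained in $D\cup\pi(\mathrm{Supp}\,\mathrm{div}\,\eta_1)$.

Put $\eta=h^e\eta_1$ with $e$ large. The first two properties hold, because $h$ is $G$-invariant and is a unit along $\Gamma$. The divisor of $\tau$ is effective on the normal surface $\pi^{-1}(W_0)$ and contains every curve above $D$. This gives the third property. ∎

**Lemma 4.3.** *There are infinitely many values $\lambda\in\mathbb C^*$ for which $\tau-\lambda$ vanishes to order one along some irreducible $I$-invariant curve of $S$.*

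*Proof.* Let $\mathcal C$ be the smooth projective curve whose function field is the algebraic closure of $\mathbb C(\tau)$ in $L$. Let $\phi\colon S\dashrightarrow \mathcal C$ be the corresponding rational map. The group $I$ acts on $\mathcal C$ and preserves $\tau$.

The order of vanishing along $\widetilde\Gamma$ is $I$-invariant and takes the value $1$ on $\tau$. It therefore determines an $I$-fixed point of $\mathcal C$ at which $\tau$ is a local coordinate. Consequently $I$ acts trivially on $\mathcal C$.

Since $\mathbb C(\mathcal C)$ is algebraically closed in $L$, all but finitely many fibres of $\phi$ are irreducible and reduced. Their closures are $I$-invariant. It remains to discard the zeros, poles and critical points of $\tau$ on $\mathcal C$. ∎

*Proof of Proposition 4.1.* Choose a value $\lambda$ and a curve $\Theta$ as in Lemma 4.3. By excluding finitely many values, we may assume that $\lambda\notin\tau(\pi^{-1}(\Sigma))$, and that the following non-zero functions are units along $\Theta$:
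$$a,\qquad \eta,\qquad g(\tau)-\tau\quad(g\notin I).$$
Next choose $\mu\in\mathbb C^*\setminus\tau(\pi^{-1}(\Sigma))$ such that no $g(\tau)-\mu$, $g\in G$, vanishes identically on $\Theta$. Set
$$b=\prod_{g\in G/I}\frac{1-g(\tau)/\lambda}{1-g(\tau)/\mu}\ \in K^* .$$
Let $\Delta$ be the image in $W$ of the zero divisors of $\tau-\lambda$ and $\tau-\mu$.

Property 1 follows from the choice of $\lambda$ and $\mu$.

In each factor of $b$, the poles of the numerator and denominator cancel. So the divisor of $b$ is supported on $\Delta$. Every $g(\tau)$ vanishes along the curves above $D$, so $b=1$ at the generic point of each component of $D$. This proves property 2.

In $L$, the functions $a$ and $g(\tau)/\lambda$ differ by an $\ell$-th power. Therefore
$$\big(a,\,1-g(\tau)/\lambda\big)=\big(g(\tau)/\lambda,\,1-g(\tau)/\lambda\big)=0\quad\text{in }\mathrm{Br}(L).$$
The same holds for $\mu$, which proves property 3.

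Let $w$ be the restriction to $L^I$ of the order of vanishing along $\Theta$. Among the numerators and denominators defining $b$, only $1-\tau/\lambda$ fails to be a unit along $\Theta$. Hence $w(b)=1$, and $\partial_w(a,b)$ is the class of
$$\bar a=\lambda\,\bar\eta^{-\ell}.$$
If this were an $\ell$-th power in $\kappa(w)$, then $\bar\eta\in\mathbb C(\Theta)^*$ would belong to $\kappa(w)$. But $I$ acts on $\mathbb C(\Theta)$, fixes $\kappa(w)$ pointwise, and multiplies $\bar\eta$ by the non-trivial character $\chi$. This proves property 4. ∎

### 4.2. Separation of the symbols

Fix a prime $\ell$ dividing $|G|$. Let $I_1,\dots,I_r$ be a list in which every subgroup of order $\ell$ occurs $N+1$ times.

We apply Proposition 4.1 successively to $I_1,\dots,I_r$, obtaining $b_i$, $\Delta_i$ and $w_i$. At the $i$-th step we put in $\Sigma$:

- a point of each component of $D$;
- for each $j<i$, a point of each component of $\Delta_j$;
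- for each $j<i$, the set $D\cap\Delta_j$.

The last set is finite, since $\Delta_j$ contains no component of $D$. By construction,
$$\Delta_i\cap\Delta_j\ \text{ is finite and disjoint from } D\qquad(i\neq j).\tag{4.1}$$
Put $\beta_i=(a,b_i)\in\mathrm{Br}(K)[\ell]$.

**Lemma 4.4.** *If the centre of a valuation $v$ of $K$ does not lie in $\Delta_i$, then $\partial_v\beta_i$ is trivial. Moreover, the symbols $\beta_1,\dots,\beta_r$ are separated.*

*Proof.* Let $p$ be the centre of $v$ on $W$, not necessarily a closed point. Suppose that $p\notin\Delta_i$. If $p\notin D$, then $a$ and $b_i$ are units. If $p\in D$, then $b_i$ has image $1$ in $\kappa(v)$. In both cases Remark 1.1 applies.

It follows that two distinct symbols $\beta_i,\beta_j$ can both have a non-trivial residue only if $p\in\Delta_i\cap\Delta_j$. By (4.1), $p$ is then a closed point outside $D$. The image of $a$ in $\kappa(v)$ is the non-zero constant $a(p)$, so all the residues are trivial. ∎

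### 4.3. Proof of Theorem C

The sum
$$\alpha_\ell=\sum_i\beta_i=\Big(a,\prod_i b_i\Big)$$
is a single symbol, because all the $\beta_i$ have the same first entry. This is what keeps the dimension bounded. Let $Y_\ell$ be its Severi–Brauer variety, and let $Y$ be the product of the $Y_\ell$ over the primes dividing $|G|$. Then $\dim Y=n-2$.

By property 3 of Proposition 4.1, $Y_L$ is a product of projective spaces. Hence $F=L(Y)$ is isomorphic to $L(z_1,\dots,z_{n-2})$. We let $G$ act on $F$ as in §1.

Let $H$ be a subgroup whose order is divisible by $\ell$, and choose $I\subset H$ of order $\ell$. After renumbering, $I_1=\dots=I_{N+1}=I$. By Lemmas 2.1 and 4.4, the images of $\beta_1,\dots,\beta_N$ in the Brauer group of $F^H=L^H(Y)$ are unramified. We show that they are independent over $\mathbb Z/\ell\mathbb Z$.

Suppose that $\sum_{i\leq N}n_i\beta_i$ vanishes over $F^H$. It then vanishes over $F^I=L^I(Y)$. Amitsur's theorem, restricted to $\ell$-primary parts, gives an integer $n_0$ such that
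$$\sum_{i=1}^Nn_i\beta_i=n_0\sum_{i=1}^r\beta_i\qquad\text{in }\mathrm{Br}(L^I).$$

For $j\leq N+1$, the centre of $w_j$ is a component of $\Delta_j$, and by (4.1) it lies in no other $\Delta_i$. So $\beta_j$ is the only one of the symbols with a non-trivial residue at $w_j$.

Taking the residue at $w_{N+1}$ gives $n_0\equiv0\pmod\ell$. Taking the residues at $w_1,\dots,w_N$ then gives $n_i\equiv0\pmod\ell$ for all $i$. ∎

## 5. Consequences

### 5.1. Proof of Corollary B

For $n\geq3$, extend $f_k$ by the identity on $n-3$ further variables. Each field of invariants is replaced by a purely transcendental extension, so its unramified Brauer group is unchanged. The only subgroup of $\langle f_k\rangle$ satisfying (J3) is therefore the trivial one. Its index $2^k$ is unbounded. ∎

### 5.2. Connected algebraic subgroups

The following classical observation gives the implication (J2) $\Rightarrow$ (J3).

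**Proposition 5.1.** *If a finite group $H$ lies in an algebraic torus $\mathbb T\subset\mathrm{Bir}(\mathbb P^n)$, then $\mathbb P^n/H$ is rational.*

*Proof.* A faithful action of a torus is generically free. By Rosenlicht's cross-section theorem [Ro], $\mathbb P^n$ is equivariantly birational to $Z\times\mathbb T$, with trivial action on $Z$. The quotient is thus birational to $Z\times(\mathbb T/H)$, and $\mathbb T/H\simeq\mathbb T$. ∎

**Corollary 5.2.** *Let $G\subset\mathrm{Bir}(\mathbb P^n)$ be one of the groups of Theorems A and C. No non-trivial element of $G$ belongs to a connected algebraic subgroup of $\mathrm{Bir}(\mathbb P^n)$. This remains true after adding any number of variables on which $G$ acts trivially.*

*Proof.* A connected algebraic subgroup of the Cremona group is linear [Ma]. An element of finite order in such a group is semisimple, and hence lies in a maximal torus. By Proposition 5.1, the group it generates would have a rational quotient. ∎

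Our construction uses the prime $\ell$ only from dimension $\ell+1$ onwards. It leaves the following open.

**Problem.** Does (J3) hold for the subgroups of odd order of $\mathrm{Bir}(\mathbb P^3)$? For fixed $n$, does every element of $\mathrm{Bir}(\mathbb P^n)$ of sufficiently large prime order have a stably rational quotient?
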